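# Root-n goodness of fit for long and short memory time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for the marginal distribution $F$ of long-memory regression errors are usually built on the residual empirical process, whose rate deteriorates as the memory parameter $H$ approaches one. We show that, for invertible linear errors, the unavoidable part of this loss comes from a single number, the variance of $F$. Given the variance, $F$ can be estimated in Kolmogorov distance at rate $n^{-1/2}$, with a Gaussian limit, for every $H<1$. The filter and the innovation law are nonparametric and unknown, and the procedure does not use $H$. This yields an asymptotically exact test of $F=F_0$ that detects alternatives of equal variance at rate $n^{-1/2}$. A lower bound shows that $n^{2H-2}$ cannot be improved in the variance direction. The results apply to stochastic regressions with an unknown intercept and to unstable autoregressions.

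*AMS subject classifications.* Primary 62G30; secondary 62M10, 62G10.

*Key words.* Goodness of fit, long memory, minimax rate, recursive residuals, unit root.

## 1. Introduction

Consider observations from the regression model
$$y_t=\beta'X_t+\varepsilon_t,\qquad \varepsilon_t=\sum_{j=0}^\infty a_je_{t-j},\tag{1.1}$$
where $X_t$ is a $p$-dimensional predictable regressor, $a_0=1$, and the $e_t$ are i.i.d. with mean zero. The usual specification is $a_j=j^{H-3/2}L_0(j)$ with $L_0$ slowly varying. The errors have long memory when $1/2<H<1$ and short memory when $H<1/2$. Motivated by interval forecasts and value-at-risk, Chan and Ling (2008) asked how to test a hypothesis about the distribution function $F$ of $\varepsilon_t$ when $\beta$ is unknown.

The available answers rest on the expansion of the empirical distribution function due to Dehling and Taqqu (1989), Ho and Hsing (1996) and Wu (2003). Its $r$th term is a random multiple of $F^{(r)}$ of order $n^{r(H-1)}$, up to slowly varying factors, for as long as this order exceeds $n^{-1/2}$. The Kolmogorov–Smirnov statistic therefore has rate $n^{H-1}$. Chan and Ling (2008) carried the first-order expansion over to residuals. When an intercept is estimated, the first term cancels; see their correction of 2010, Koul and Surgailis (2010) and Koul, Mimoto and Surgailis (2013). Kulik (2009) and Lorek and Kulik (2014) found the resulting rates, $n^{-1/2}$ for $H<3/4$ and $n^{2H-2}$ for $H>3/4$. Beran and Ghosh (1991) had observed such cancellations in testing normality.

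Removing the second term as well leaves a term of order $n^{3H-3}$, which dominates $n^{-1/2}$ when $H>5/6$. One can project out all the slow terms, but the test then loses its local power in the directions $F',F'',F''',\dots$, and the number of these directions is unbounded as $H\uparrow1$. Estimators that exploit the linear structure attain the rate $n^{-1/2}$ for parametric filters (Schick and Wefelmeyer, 2004) and for short-memory filters (Schick and Wefelmeyer, 2007). This leaves the question of how much of the slow convergence is intrinsic when the filter is unknown and has long memory.

We show that only the direction $F''$, which corresponds to the variance, is intrinsically slow. Theorem 2.1 constructs an estimator that takes a trial variance as input. At the true variance its error is $O_p(n^{-1/2})$, for every $H<1$. A null hypothesis $F=F_0$ supplies the variance, so we obtain a root-$n$ test (Theorem 3.1). Theorem 4.1 shows that the exception for the variance is necessary. Unlike Chan and Ling (2008), we need an autoregressive representation and eight moments. On the other hand, we impose no smoothness on the innovations.

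The reason for the result is visible in the characteristic function of $F$, which is $\prod_jg(ua_j)$ if $g$ is that of $e_t$. Once its quadratic part is removed, $\log g(ua_j)$ is cubic in $a_j$. An error of $n^{-1/2}$ in every coefficient then costs only $n^{-1/2}\sum_ja_j^2$. We estimate the coefficients, out to lag $n/\log n$, with a nonlinear instrument that is insensitive to errors in the fitted innovations. The instrument becomes weak as the innovations approach normality, but the target becomes insensitive to the coefficients in the same proportion.

Several ingredients come from other settings. We use the recursive residuals of Brown, Durbin and Evans (1975), with lags grouped in the manner of Corsi (2009). Their analysis uses the ridge identity in Zhdanov and Kalnishkan (2013) and a determinant bound as in Lai and Wei (1982). The coefficient estimates are a form of local projection (Jordà, 2005). That non-Gaussian noise provides additional orthogonal moments was shown for partially linear regression by Mackey, Syrgkanis and Zadik (2018). Calibration from a fixed number of subsamples follows Ibragimov and Müller (2010) and Canay, Romano and Shaikh (2017).

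Section 2 contains the general result, Section 3 the test and Section 4 the lower bound. Section 5 treats stochastic regression and unstable autoregression. The technical lemmas are in the Appendix.

## 2. A general result

Let $G$, $\sigma^2$ and $g$ be the law, variance and characteristic function of $e_t$. Let $\tau^2$ and $\varphi$ be the variance and characteristic function of $F$. Put $A(z)=\sum a_jz^j$ and define $\pi_j$ by the power series identity $1/A(z)=\sum\pi_jz^j$.

Fix $H\in(1/2,1)$ and $K\ge1$. From now on, $H$ is only an upper bound for the memory. The model may change with $n$ while $H$, $K$ and $p$ stay fixed, so the $O_p$ statements below are uniform. The letters $C$, $c$ and $\epsilon$ denote positive constants that do not depend on $n$.

**Assumption 2.1.**

(a) $\sigma^2\ge1/K$ and $Ee_t^8\le K$.

(b) $|a_j|\le Kj^{H-3/2}$ for $j\ge1$, and $\sum_ja_j^2I(|a_j|\le x)\ge x^{2-1/K}/K$ for $0<x\le1$.

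(c) $|\pi_k|+\sum_{j\ge k}|\pi_j-\pi_{j+1}|\le Kk^{-H-7/16}$ for $k\ge1$.

Let $\mathcal G$ be a $\sigma$-field independent of $\{e_t\}$, and let $\mathcal F_t=\mathcal G\vee\sigma(e_r:r\le t)$. For an estimator $\hat\beta_n$, put $\hat\varepsilon_t=y_t-\hat\beta_n'X_t$.

**Assumption 2.2.** We have $|\beta|\le K$, and $X_t$ is $\mathcal F_{t-1}$-measurable with $E|X_t|^2\le Kn^K$. Moreover, $(\hat\beta_n-\beta)'X_t=u_n'D_t$ with $u_n=O_p(1)$. Each of the $p$ coordinates of $D_t$ has the form $U_t+\sum_{i\ge1}d_{ti}e_{t-i}$, where $U_t$ is $\mathcal G$-measurable, the $d_{ti}$ are nonrandom, and
$$(EU_t^8)^{1/8}+\Big(\sum_id_{ti}^2\Big)^{1/2}+n^{1/2}\sup_i|d_{ti}|\le Kn^{-1/K}.$$

**Remark 2.1.** Parts (b) and (c) hold for every causal invertible ARFIMA model with $0<d<1/2$, since $a_j\sim cj^{d-1}$ and $\pi_j-\pi_{j+1}=O(j^{-2-d})$.

They also hold when $a_j=j^{H_0-3/2}L_0(j)$, for any $H_0<1$, provided $\{\pi_j\}$ is summable and eventually monotone. Take $H$ slightly above $\max(H_0,1/2)$. If $H_0\le1/2$, use $\pi_k=o(1/k)$. If $H_0>1/2$, Karamata's Tauberian theorem shows that $\sum_{j\le k}\pi_j$ is regularly varying with index $1/2-H_0$. Monotonicity then gives $\pi_k=O(k^{-H_0-1/2+\epsilon})$ for every $\epsilon>0$.

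Assumption 2.2 is verified in Section 5.

The estimator is built in three steps, none of which uses $H$ or $K$. Put
$$T=\exp\{(\log n)^{1/3}\},\qquad J=\lfloor n/\log n\rfloor,\qquad m=n-J,$$
and let $\mathbb E_m$ denote the average over $t=1,\dots,m$.

*Innovations.* Let $N=\lceil n^{1/3}\rceil$. Divide the positive integers into blocks as follows. Each $j<N$ is a block, and for $k\ge0$ the range $[2^kN,2^{k+1}N)$ is cut into $N$ blocks of length $2^k$. Let $z_t$ consist of $X_t$ and, for each block $B$ meeting $[1,n]$, the sums $\sum_{j\in B,j<t}y_{t-j}$ and $\sum_{j\in B,j<t}X_{t-j}$. With $\Gamma_t=I+\sum_{r=1}^tz_rz_r'$ and $\hat\theta_t=\Gamma_t^{-1}\sum_{r=1}^tz_ry_r$, define
$$\hat e_t=\frac{y_t-\hat\theta_{t-1}'z_t}{(1+z_t'\Gamma_{t-1}^{-1}z_t)^{1/2}},\qquad \tilde e_t=\hat e_t-\mathbb E_m\hat e_t.\tag{2.1}$$
Put $\hat\sigma^2=\mathbb E_m\tilde e_t^2$ and $\hat g(v)=\mathbb E_m\exp(iv\tilde e_t)$.

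*Coefficients.* Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R,\omega(v)\,dv)$, where
$$\omega(v)=\{|v|(1+v^4)\log^2(3+1/|v|)\}^{-1}.$$
Note that $\int(1+v^2)\omega(v)\,dv<\infty$. Define
$$\hat h_v(x)=\frac{\exp(ivx)-\hat g(v)(1+ivx)}{v^2},\qquad \hat C_j(v)=\mathbb E_m\hat\varepsilon_{t+j}\hat h_v(\tilde e_t),\tag{2.2}$$
and, with $0/0=0$,
$$a_j^*=\frac{\operatorname{Re}\langle\hat C_j,\hat C_0\rangle}{\|\hat C_0\|^2}.$$
To guard against a weak instrument, set
$$(\tilde a_j,b_j)=\begin{cases}(\hat\sigma^{-2}\mathbb E_m\hat\varepsilon_{t+j}\tilde e_t,\ n^{-1/4}),&1\le j\le n^{2/5},\\ (0,\ j^{-1/2}T^{-3}),&n^{2/5}<j\le J.\end{cases}\tag{2.3}$$
Let $\hat a_j$ be the point of $[\tilde a_j-b_j,\tilde a_j+b_j]$ nearest to $a_j^*$. Put $\hat a_0=1$, $b_0=0$, and $\hat a_j=0$ for $j>J$.

*Distribution.* For a trial variance $\vartheta$, define
$$\begin{aligned}\hat\varphi(u;\vartheta)&=\exp(-\vartheta u^2/2)\prod_{j=0}^J\{\hat g(u\hat a_j)\exp(\hat\sigma^2u^2\hat a_j^2/2)\},\\ \hat F_n(x;\vartheta)&=\frac12-\frac1\pi\int_0^T\operatorname{Im}\{\exp(-iux)\hat\varphi(u;\vartheta)\}\,\frac{du}u.\end{aligned}\tag{2.4}$$
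Let $F(x;\vartheta)$ be given by the same integral with $\varphi(u)\exp\{-(\vartheta-\tau^2)u^2/2\}$ in place of $\hat\varphi$. Apart from the truncation at $T$, this is $F$ with its variance reset to $\vartheta$ by Gaussian convolution or deconvolution.

Call the sequence of models *convergent* if each $a_j$ converges, $G$ converges weakly to some $G_\infty$, and either $G_\infty$ is not normal or $G$ is normal for all $n$. Every fixed model is convergent.

**Theorem 2.1.** *Let Assumptions 2.1 and 2.2 hold.*

(a) *We have*
$$\sup_{|\vartheta-\tau^2|\le2T^{-2}}\ \sup_x|\hat F_n(x;\vartheta)-F(x;\vartheta)|=O_p(n^{-1/2}).$$
*In particular, $\sup_x|\hat F_n(x;\tau^2)-F(x)|=O_p(n^{-1/2})$.*

(b) *Suppose the sequence of models is convergent, and let $\vartheta_n$ be possibly random with $P(|\vartheta_n-\tau^2|\le2T^{-2})\to1$. Then*
$$n^{1/2}\{\hat F_n(\cdot;\vartheta_n)-F(\cdot;\vartheta_n)\}\ \Rightarrow\ Z\quad\text{in }C_0(\mathbb R),$$
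*where $Z$ is a centered Gaussian process that does not depend on the choice of $\vartheta_n$. If $G_\infty$ has at least five support points, then $Z$ is not identically zero.*

**Corollary 2.1.** *Under Assumptions 2.1 and 2.2, let $\hat\vartheta$ be any estimator with $\hat\vartheta-\tau^2=O_p(\rho_n)$, where $\rho_nT^2\to0$. Then, uniformly in $x$,*
$$\hat F_n(x;\hat\vartheta)-F(x)=\tfrac12(\hat\vartheta-\tau^2)F''(x)+O_p(n^{-1/2}+\rho_n^2).$$

**Remark 2.2.** Corollary 2.1 reduces the estimation of a distribution to the estimation of one number. Over any subclass of models, parametric or not, a polynomial rate $\rho_n$ for the variance gives the rate $\max(\rho_n,n^{-1/2})$ for $F$. The tuning sequences were chosen to keep the proof short, and we make no claim about finite-sample performance or efficiency.

The proof needs some further notation. Put
$$h_v(x)=\frac{\exp(ivx)-g(v)(1+ivx)}{v^2},\qquad S(v)=E\{e_th_v(e_t)\}=\frac{g'(v)+\sigma^2vg(v)}{iv^2}.\tag{2.5}$$
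Values at $v=0$ are defined by continuity, so that $h_0(x)=-(x^2-\sigma^2)/2$. The function $S$ vanishes identically if and only if $G$ is normal.

With $k_v(x)=-x^2\int_0^1(1-r)\exp(irvx)\,dr$, we have $h_v(x)=k_v(x)-Ek_v(e_t)-xEk_v'(e_t)$. Here primes on $h_v$ and $k_v$ denote derivatives in $x$. Hence, uniformly in $v$,
$$\begin{gathered}Eh_v(e_t)=Eh_v'(e_t)=0,\qquad |h_v(x)|\le x^2+\sigma^2,\qquad |h_v'(x)|\le|x|+\sigma,\\ |h_v''(x)|\le1,\qquad |\partial_vh_v(x)|\le C(1+|x|^3).\end{gathered}\tag{2.6}$$
In particular, $S$ is bounded and Lipschitz. Let $\psi_v=h_v-g(v)h_0$ and
$$P_n(v)=\mathbb E_m\psi_v(e_t),\qquad \hat P(v)=v^{-2}\big[\hat g(v)\exp\{(\hat\sigma^2-\sigma^2)v^2/2\}-g(v)\big].$$
If $S\ne0$, put
$$h^*(x)=\operatorname{Re}\langle h_\cdot(x),S\rangle/\|S\|^2,\qquad L_j=\mathbb E_m(\varepsilon_{t+j}-a_j\varepsilon_t)h^*(e_t).$$
If $S=0$, put $L_j=0$.

For variables indexed by $j$, write $Y_j=\mathcal O(r_n)$ if $|Y_j|\le r_n\Xi_nY_{nj}$, where $\Xi_n=O_p(1)$ does not depend on $j$ and $\sup_{n,j}EY_{nj}<\infty$. By Markov's inequality, such bounds can be summed against deterministic weights.

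**Proof of Theorem 2.1 and Corollary 2.1.**

*Step 1: two deterministic bounds.* Let $\varphi_j(u)=\prod_{i\ne j}g(ua_i)$. There is $c_0>0$ such that $|g(v)|\le\exp(-\sigma^2v^2/4)$ for $|v|\le c_0$. Assumption 2.1(b), with $x=c_0/|u|$, gives
$$|\varphi(u)|+\sup_j|\varphi_j(u)|\le\varrho(u):=C\exp(-c|u|^{1/K}).\tag{2.7}$$
Thus $F$ is smooth. Fourier inversion shows that, uniformly in $x$ and $|\vartheta-\tau^2|\le2T^{-2}$,
$$F(x;\vartheta)=F(x)+\tfrac12(\vartheta-\tau^2)F''(x)+O\{(\vartheta-\tau^2)^2\}+o(n^{-1}).\tag{2.8}$$
The second assertion of (a) and the corollary therefore follow from the first assertion of (a).

For $0<|\alpha|\le2K$ we have $|\alpha|\omega(\alpha u)\ge c\,\omega(u)/\log^2(3+1/|\alpha|)$. A change of variable gives the dilation bound
$$\|f(\alpha\,\cdot)\|\le C\log(3+1/|\alpha|)\,\|f\|.\tag{2.9}$$

*Step 2: expansion of the product.* By Lemma A.4(a), we may work on the event that $|\hat a_j-a_j|\le2b_j$ for all $j\le J$. Note that $\max_jb_j\le n^{-1/5}$ and $\sum_jb_j^2=O(T^{-6}\log n)$. Together with Lemma A.3, this gives
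$$\sum_{j\ge0}|\hat\sigma^2\hat a_j^2-\sigma^2a_j^2|=o_p(T^{-2}).$$
Since $\tau^2=\sigma^2\sum a_j^2$, we have exactly
$$\hat\varphi(u;\tau^2)=\prod_{j\ge0}\{g(ua_j)+w_j(u)\},$$
where
$$w_j(u)=\hat g(u\hat a_j)\exp\{(\hat\sigma^2\hat a_j^2-\sigma^2a_j^2)u^2/2\}-g(ua_j).$$
With probability tending to one, every subproduct has modulus at most 2 on $|u|\le T$. Telescoping twice gives
$$\Big|\hat\varphi(u;\tau^2)-\varphi(u)-\sum_j\varphi_j(u)w_j(u)\Big|\le2\Big(\sum_j|w_j(u)|\Big)^2.\tag{2.10}$$
By (2.5), the derivative of $g(v)\exp(\sigma^2v^2/2)$ is $iv^2S(v)\exp(\sigma^2v^2/2)$. Therefore, for $j\le J$,
$$w_j(u)=u^2\hat a_j^2\hat P(u\hat a_j)E_j(\hat a_j)+iu^3\int_{a_j}^{\hat a_j}\alpha^2S(u\alpha)E_j(\alpha)\,d\alpha.\tag{2.11}$$
Here $E_j(\alpha)=\exp\{\sigma^2u^2(\alpha^2-a_j^2)/2\}=1+O(T^2n^{-1/5})$ throughout the range in question.

*Step 3: proof of (a).* Define the seminorm
$$\mathcal N(f)=\big\|f(u)u^{-2}(1+|u|)^{-1}I(|u|\le T)\big\|.$$
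The Cauchy–Schwarz inequality and the form of $\omega$ give
$$\int_{-T}^T(1+u^2)\varrho|f|\frac{du}{|u|}\le C\mathcal N(f),\qquad \int_{-T}^T(1+u^2)|f|^2\frac{du}{|u|}\le T^C\mathcal N(f)^2.\tag{2.12}$$
For $j\le J$, put $c_j=(|a_j|+b_j)^2\log\{3+1/(|a_j|+b_j)\}$. Then $\sum_jc_j\le C$, and $\limsup_n\sum_{j>M}c_j\to0$ as $M\to\infty$. By (2.9), (2.11), Lemma A.3 and Lemma A.4(b),
$$\mathcal N(w_j)\le Cc_j\big\{\|\hat P\,I(|v|\le2KT)\|+|\hat a_j-a_j|\,\|S\|\big\}=c_j\,\mathcal O(n^{-1/2}).\tag{2.13}$$
For $j>J$ we have $|w_j(u)|\le C|ua_j|^3$, so
$$\sum_{j>J}\mathcal N(w_j)=O(J^{3H-7/2})=o(n^{-1/2}).$$
Combining (2.10), (2.12) and (2.13) gives
$$\int_{-T}^T(1+u^2)|\hat\varphi(u;\tau^2)-\varphi(u)|\frac{du}{|u|}=O_p(n^{-1/2}).$$
The right side of (2.10) contributes only $O_p(T^C/n)$ to this integral.

Passing from $\tau^2$ to $\vartheta$ multiplies $\hat\varphi-\varphi$ by $1+O(u^2T^{-2})$. This proves (a). It also shows that it suffices to prove (b) for $\vartheta_n=\tau^2$.

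*Step 4: linearization.* Fix $j$. In the first term of (2.11), Lemma A.3 and (2.9) allow us to replace $\hat P$ by $P_n$. By (2.6), $E|P_n(v)|^2+E|P_n'(v)|^2\le C/n$. Hence both $\sup|P_n|$ and the $L^2$ norm of $P_n'$ over $[-2KT,2KT]$ are $O_p(T^{1/2}n^{-1/2})$. It follows that
$$\sup_{|u|\le T}|\hat a_j^2P_n(u\hat a_j)-a_j^2P_n(ua_j)|=O_p(Tn^{-3/5}).$$

The second term of (2.11) is zero if $G$ is normal or $j=0$. If $G_\infty$ is not normal, then $\|S\|$ has a positive limit. By Lemma A.4(c), the second term then equals $iu^3a_j^2S(ua_j)L_j$ up to $o_p(n^{-1/2})$ in $\mathcal N$.

Define
$$\Lambda_n(u)=\sum_{j\ge0}\varphi_j(u)u^2a_j^2\{P_n(ua_j)+iuS(ua_j)L_j\}.\tag{2.14}$$
Lemma A.2(a) gives $\sup_jEL_j^2\le C/n$. This controls the terms with $j>M$ in (2.14), while (2.13) controls those in (2.10). Letting $n\to\infty$ and then $M\to\infty$ yields
$$\int_{-T}^T|\hat\varphi(u;\tau^2)-\varphi(u)-\Lambda_n(u)|\frac{du}{|u|}=o_p(n^{-1/2}).$$

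*Step 5: the limit.* Regard $n^{1/2}\Lambda_n$ as an element of $\mathbb H=L^2(\mathbb R,(1+u^{-2})\,du)$. Keep only $j\le M$ in (2.14), and replace each $\varepsilon_t$ by $\sum_{i\le M}a_ie_{t-i}$. By (2.7) and Lemma A.2(a), the mean square error of this truncation tends to zero as $M\to\infty$, uniformly in large $n$.

The truncated process is a normalized sum of centered, stationary, $2M$-dependent elements of $\mathbb H$. Couple $G$ with $G_\infty$ through their quantile functions. The bound on eighth moments shows that the summands converge in mean square to those of the limiting model. The central limit theorem for finitely dependent Hilbert-valued sequences now applies. Letting $M\to\infty$, we find that $n^{1/2}\Lambda_n$ converges to a centered Gaussian element $\Lambda$.

The inversion integral in (2.4), taken over $(0,\infty)$, defines a continuous real-linear map from $\mathbb H$ to $C_0(\mathbb R)$. It is injective on functions satisfying $f(-u)=\overline{f(u)}$. This proves the convergence in (b), and shows that $Z=0$ only if $\Lambda=0$.

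The terms $P_n$ in (2.14) are uncorrelated with the terms $L_j$. Thus $\Lambda=0$ implies that, for $G_\infty$-almost every $x$, the limiting model satisfies
$$\sum_j\varphi_j(u)u^2a_j^2\psi_{ua_j}(x)=0\quad\text{for all }u.$$
As $v\to0$,
$$\frac{v^2\psi_v(x)}{g(v)}=\frac{(iv)^3}6Q_3(x)+\frac{v^4}{24}Q_4(x)+O(|v|^5),$$
where $Q_r$ is the monic Appell polynomial of degree $r$ for $G_\infty$. Divide the preceding identity by $\varphi(u)$ and compare coefficients of $u^4$. Since $\sum a_j^4>0$, we obtain $Q_4(x)=0$. Hence $G_\infty$ has at most four support points. $\square$

## 3. A root-n Kolmogorov–Smirnov test

Consider the hypothesis $F=F_0$, where $F_0$ has variance $\tau_0^2$. Fix integers $1\le k<q$. Suppose there are $qn$ observations and that Assumption 2.2 holds over this range. Divide the observations into $q$ consecutive stretches of length $n$. Compute (2.4) on each stretch, using a common $\hat\beta_n$, and call the results $\hat F_n^{(1)},\dots,\hat F_n^{(q)}$.

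Let $(o_{il})$, $0\le i<q$, $1\le l\le q$, be an orthogonal matrix with $o_{0l}=q^{-1/2}$. Put
$$W_i=n^{1/2}\sup_x\Big|\sum_{l=1}^qo_{il}\{\hat F_n^{(l)}(x;\tau_0^2)-F_0(x)\}\Big|.$$
Thus $W_0$ measures the distance of the pooled estimate from $F_0$, while $W_1,\dots,W_{q-1}$ measure only sampling variation.

Let $\hat\tau^2$ be the average of the $\hat\varepsilon_t^2$. Choose $r_n\le T^{-2}$ such that $\hat\tau^2-\tau^2=o_p(r_n)$. The choice $r_n=T^{-2}$ is always allowed and requires no knowledge of $H$. Indeed, estimation of $\beta$ changes $\hat\tau^2$ by $O_p(n^{-1/K})$, and
$$\operatorname{var}\Big(n^{-1}\sum_{t\le n}\varepsilon_t^2\Big)\le Cn^{-1}\sum_{j\le n}j^{4H-4}.\tag{3.1}$$

The test rejects if $|\hat\tau^2-\tau_0^2|>r_n$, or if fewer than $k$ of $W_1,\dots,W_{q-1}$ are at least $W_0$.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold.*

(a) *If $F=F_0$, the sequence of models is convergent, and $G_\infty$ has at least five support points, then the rejection probability tends to $k/q$.*

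(b) *Let $M_n\to\infty$. The rejection probability tends to one if, for each $n$,*
$$|\tau^2-\tau_0^2|\ge2r_n\qquad\text{or}\qquad\sup_x|F(x;\tau_0^2)-F_0(x)|\ge M_nn^{-1/2}.$$
*In particular, it tends to one if $\tau=\tau_0$ and $n^{1/2}\sup_x|F(x)-F_0(x)|\to\infty$.*

**Proof.** Under the null hypothesis, the variance check rejects with probability tending to zero. Apply the finitely dependent approximation of Step 5 to all stretches at once. It shows that the processes $n^{1/2}\{\hat F_n^{(l)}(\cdot;\tau_0^2)-F_0\}$ converge jointly to independent copies of $Z$. An orthogonal transformation preserves this joint law, so $(W_0,\dots,W_{q-1})$ converges to $q$ independent copies of $\sup_x|Z(x)|$. The norm of a nonzero centered Gaussian element of a separable Banach space has a continuous distribution; see Ledoux and Talagrand (1991, Section 3.1). The limiting rank of $W_0$ is therefore uniform, which proves (a).

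For (b), the variance check rejects with probability tending to one when $|\tau^2-\tau_0^2|\ge2r_n$. Otherwise, Theorem 2.1(a) applies with $\vartheta=\tau_0^2$. Since $\sum_lo_{il}=0$ for $i\ge1$, it gives $W_i=O_p(1)$ for $i\ge1$ and $W_0\ge q^{1/2}M_n-O_p(1)$. The last assertion follows from (2.8). $\square$

**Remark 3.1.** By (2.8), the test is consistent against all alternatives with $\sup_x|F-F_0|/(r_n+n^{-1/2})\to\infty$, whatever their variance. To test normality with unknown variance, replace $\tau_0^2$ by $\hat\tau^2$ and $F_0$ by the $N(0,\hat\tau^2)$ distribution function. Theorem 2.1(b) permits a random trial variance, so the limiting size is again $k/q$.

## 4. The variance direction

In the location model $y_t=\beta+\varepsilon_t$, the sample mean has error $O_p(n^{H-1})$. By (3.1), the sample variance has error $O_p(n^{-1/2})$ if $H<3/4$ and $O_p(n^{2H-2})$ if $H>3/4$. We now show that the latter rate cannot be improved, even when $\beta$, $G$ and $H$ are known.

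Let $d=H-1/2$ and $\rho=1-1/n$, where $n\ge4$. For $0\le\delta\le1$, consider the filter
$$A_\delta(z)=(1-z)^{-d}\Big(1+\frac\delta n\,\frac z{1-\rho z}\Big).$$
This is an ARFIMA$(1,d,1)$ filter with nearly cancelling roots. Denote the corresponding marginal distribution and variance by $F_\delta$ and $\tau_\delta^2$, and the law of $(\varepsilon_1,\dots,\varepsilon_n)$ by $\mathbb P_\delta$.

**Theorem 4.1.** *Let $G$ satisfy Assumption 2.1(a) and have a density $\exp(-V)$ with $V''$ bounded. Then the filters $A_\delta$ satisfy Assumption 2.1 with a constant that does not depend on $n$ or $\delta$. Moreover,*
$$\|\mathbb P_\delta-\mathbb P_0\|_{TV}\le C\delta,\qquad \min\Big\{\tau_\delta^2-\tau_0^2,\ \sup_x|F_\delta(x)-F_0(x)|\Big\}\ge c\delta n^{2H-2}.$$

**Proof.** Let $a_j$, $\pi_j$ and $\varepsilon_t$ refer to $\delta=0$, so that $a_j\asymp(1+j)^{d-1}$. The coefficients of $A_\delta$ are
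$$a_j^\delta=a_j+\frac\delta n\sum_{i<j}a_i\rho^{j-1-i}.$$
Splitting the sum at $j/2$ gives $a_j\le a_j^\delta\le Ca_j$, and hence Assumption 2.1(b).

For Assumption 2.1(c), put $\rho_1=1-(1+\delta)/n$ and $\theta=-\log\rho_1\asymp1/n$. Then
$$\frac{1-z}{A_\delta(z)}=(1-z)^{1+d}\Big(1-\frac\delta n\,\frac z{1-\rho_1z}\Big).$$
The coefficients $s_i$ of $(1-z)^{1+d}$ are $O(i^{-2-d})$ and satisfy $\sum s_i=\sum is_i=0$. In $\sum_{i\le j}s_i\rho_1^{j-i}$, the terms with $i>j/2$ contribute $O(nj^{-2-d})$. For the remaining terms, use $\rho_1^{-i}=1+i\theta+O(i^2\theta^2\rho_1^{-i})$. Their contribution is at most
$$Cj^{-1-d}(1+j\theta+j^2\theta^2)\exp(-j\theta/2)\le Cnj^{-2-d}.$$
The coefficients of $(1-z)/A_\delta(z)$ are thus uniformly $O(j^{-2-d})$. Those of $1/A_\delta(z)$ tend to zero, so Assumption 2.1(c) holds.

Next we separate the marginal laws. For $1\le j\le n$ we have $a_j^\delta-a_j\ge c\delta j^d/n$. Hence
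$$\tau_\delta^2-\tau_0^2\ge c\delta n^{-1}\sum_{j\le n}j^{2d-1}\ge c\delta n^{2H-2}.$$
The derivative of $\log|g(v)|$ is at most $-\sigma^2v/2$ for small $v>0$. The characteristic functions $\varphi^\delta$ of $F_\delta$ therefore satisfy
$$|\varphi^\delta(u)|\le|\varphi^0(u)|\exp\{-(\tau_\delta^2-\tau_0^2)u^2/4\}$$
on a fixed neighborhood of zero. Take a smooth bump function $\chi\ge0$ supported there, and put $f(x)=\int\exp(iux)\overline{\varphi^0(u)}\chi(u)\,du$. Then $f'$ is integrable and
$$\sup_x|F_\delta-F_0|\int|f'|\ \ge\ \operatorname{Re}\int\chi\,\overline{\varphi^0}(\varphi^0-\varphi^\delta)\,du\ \ge\ c(\tau_\delta^2-\tau_0^2).$$

It remains to bound the total variation distance. The perturbed process is $\varepsilon_t+\zeta_t$, where $\zeta_t=(\delta/n)\sum_{j\ge1}\rho^{j-1}\varepsilon_{t-j}$. On $1\le t\le n$, it is obtained from the unperturbed process by leaving $(e_t)_{t\le0}$ unchanged and adding to $e_t$ the predictable shift $\mu_t=\sum_{r=1}^t\pi_{t-r}\zeta_r$. With $\Pi_j=\sum_{i\le j}\pi_i$, summation by parts gives
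$$\mu_t=\Pi_{t-1}\zeta_1+\frac1n\sum_{r=2}^t\Pi_{t-r}(\delta\varepsilon_{r-1}-\zeta_{r-1}).$$
The sequence $\Pi_j$ decreases and is of order $(1+j)^{-d}$. A sum of $l$ consecutive $\varepsilon_t$ has $L^2$ norm $O(l^H)$. A further summation by parts shows that $\zeta_r$ and $\sum_r\Pi_{t-r}\varepsilon_{r-1}$ have $L^2$ norms $O(\delta n^{H-1})$ and $O(t^{1/2})$, respectively. Therefore
$$(E\mu_t^2)^{1/2}\le C\delta(t^{-d}n^{d-1/2}+n^{-1/2}),\qquad\sum_{t\le n}E\mu_t^2\le C\delta^2.$$
A shift of $G$ by $h$ has Kullback–Leibler divergence $E\{V(e_t+h)-V(e_t)\}\le Ch^2$ from $G$. The chain rule and the data-processing inequality bound the divergence of $\mathbb P_\delta$ from $\mathbb P_0$ by $C\delta^2$. Pinsker's inequality completes the proof. $\square$

**Remark 4.1.** The power of any test of $F=F_0$ at $F_\delta$ exceeds its level by at most $C\delta$. For $H>3/4$, Theorem 4.1 and Corollary 2.1 show that $n^{2H-2}$ is the minimax rate for estimating $F$ in the location model under Assumption 2.1, with $K$ large. By Theorem 2.1, knowledge of $\tau^2$ alone improves this rate to $n^{-1/2}$.

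## 5. Stochastic regression and unstable AR(p) models

We verify Assumption 2.2 for the two models considered by Chan and Ling (2008). The first is
$$y_t=\beta_0+\beta_1'x_t+\varepsilon_t,\tag{5.1}$$
where $\{x_t\}$ is independent of $\{e_t\}$ and $\sup_tE|x_t|^8<\infty$. The regressors may have long memory and need not be stationary.

**Corollary 5.1.** *In model (5.1), let Assumption 2.1 hold and let $\hat\beta_n-\beta=O_p(n^{-\gamma})$ for some $\gamma>0$. Then the conclusions of Theorems 2.1 and 3.1 hold.*

**Proof.** Let $\mathcal G$ be generated by $\{x_t\}$, take $D_t=n^{-\gamma}(1,x_t')'$, and enlarge $K$. $\square$

Thus any polynomial rate for $\hat\beta_n$ suffices. This covers the estimator of Robinson and Hidalgo (1997) under their conditions, together with the slowly converging estimator of the intercept.

The second model is
$$y_t=\beta'X_t+\varepsilon_t,\qquad X_t=(y_{t-1},\dots,y_{t-p})',\tag{5.2}$$
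where all roots of the autoregressive polynomial lie on the unit circle. The starting values are independent of $\{e_t\}$ and have finite eighth moments. Let $\delta_n$ be the normalizing matrix of Chan and Wei (1988), as used in Section 4 of Chan and Ling (2008). It separates the factors of the polynomial and divides each $k$-fold integrated component by $n^k$.

**Corollary 5.2.** *In model (5.2), let Assumption 2.1 hold and let $\delta_n^{-1}(\hat\beta_n-\beta)=O_p(n^\gamma)$ for some $0\le\gamma<1-H$. Then the conclusions of Theorems 2.1 and 3.1 hold.*

**Proof.** Let $\mathcal G$ be generated by the starting values. Each coordinate of $\delta_n'X_t$ has the form
$$U_t+n^{-k}\sum_{l=0}^{t-2}s_l\varepsilon_{t-1-l},$$
with nonrandom $|s_l|\le Cn^{k-1}$. The term $U_t$ depends only on the starting values and has $L^8$ norm $O(1/n)$. When the sum is expressed in the innovations, each coefficient is at most $Cn^{-1}\sum_{l\le n}(1+l)^{H-3/2}\le Cn^{H-3/2}$. The sum of squared coefficients is $O(n^{2H-2})$, because $|E\varepsilon_0\varepsilon_l|\le C(1+l)^{2H-2}$. Assumption 2.2 follows with $D_t=n^\gamma\delta_n'X_t$ and $K$ large enough. $\square$

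**Remark 5.1.** Conditions under which least squares satisfies this requirement with $\gamma=0$ are given by Chan and Terrin (1995) and, for a single unit root, by Wu (2006). The expansion (2.14) does not involve $X_t$ or $\hat\beta_n$. Hence neither an unknown intercept nor a unit root changes the limit $Z$, whereas both change the limit of the residual empirical process.

## Appendix: Technical lemmas

Assumptions 2.1 and 2.2 are in force throughout.

**Lemma A.1.** *There are $\kappa\in(5/8,2/3)$ and $\mathcal F_{t-1}$-measurable variables $\lambda_t\in[0,1]$ and $\Delta_t$ such that*
$$\hat e_t=(1-\lambda_t)e_t+\Delta_t,\qquad E\,\mathbb E_m(\Delta_t^2+\lambda_t)\le Cn^{-\kappa}.$$

**Proof.** Put $\nu=H+7/16$. Let $\bar\pi_j$ be the value of $\pi$ at the first lag of the block containing $j$. There is a nonrandom $\theta$, with $|\theta|^2\le CN\log n$, such that
$$\theta'z_t=\beta'X_t-\sum_{1\le j<t}\bar\pi_j(y_{t-j}-\beta'X_{t-j}).$$
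A sum of $l$ consecutive $\varepsilon_t$ has $L^2$ norm at most $Cl^H$. Summation by parts and Assumption 2.1(c) show that $\sum_j\pi_j\varepsilon_{t-j}$ converges in $L^2$. Comparison of coefficients shows that its sum is $e_t$. Hence $y_t=\theta'z_t+R_t+e_t$, where
$$R_t=\sum_{1\le j<t}(\bar\pi_j-\pi_j)\varepsilon_{t-j}-\sum_{j\ge t}\pi_j\varepsilon_{t-j}.$$
Summing by parts within each block, and in the tail, gives
$$(ER_t^2)^{1/2}\le C\sum_{k\ge0}(2^kN)^{-\nu}2^{kH}+Ct^{H-\nu}\le C(N^{-\nu}+t^{-7/16}).$$
Thus $\sum_{t\le m}ER_t^2\le C(n^{1-2\nu/3}+n^{1/8})$. Note that $2\nu/3>5/8$.

Define $\ell_t$ by
$$1-\ell_t=(1+z_t'\Gamma_{t-1}^{-1}z_t)^{-1}=\det\Gamma_{t-1}/\det\Gamma_t.$$
The claimed representation follows from (2.1), with $\lambda_t=1-(1-\ell_t)^{1/2}\le\ell_t$. The vector $z_t$ has dimension $O(N\log n)$ and polynomially bounded second moments. By Jensen's inequality,
$$E\sum_{t\le m}\ell_t\le E\log\det\Gamma_m\le CN\log^2n.$$

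Completing the square shows that observation $t$ increases the minimal ridge criterion by $\hat e_t^2$. Therefore
$$\sum_{t\le m}\hat e_t^2=\min_b\Big\{|b|^2+\sum_{t\le m}(y_t-b'z_t)^2\Big\}\le|\theta|^2+\sum_{t\le m}(e_t+R_t)^2.$$
Taking expectations and using predictability gives
$$\sum_{t\le m}E\Delta_t^2\le|\theta|^2+\sum_{t\le m}ER_t^2+\sigma^2E\sum_{t\le m}\ell_t.$$
Any $\kappa$ strictly between $5/8$ and $\min(2/3,2\nu/3)$ now works. $\square$

Put $\xi=\mathbb E_m\hat e_t$ and $\eta_t=\tilde e_t-e_t=\Delta_t-\lambda_te_t-\xi$. By Lemma A.1 and predictability,
$$\xi=O_p(n^{-\kappa/2}),\qquad Q:=\mathbb E_m\{\eta_t^2+(\Delta_t^2+\lambda_t)(1+e_t^2)\}=O_p(n^{-\kappa}).\tag{A.1}$$

Call an array $(V_t)$ *admissible* if
$$V_t=U_t+\sum_{r\ne t}c_{tr}e_r,$$
where $U_t$ is $\mathcal G$-measurable, the $c_{tr}$ are nonrandom, and $EU_t^8+\sum_rc_{tr}^2\le C$. Future innovations are allowed in this sum. Every admissible array satisfies $EV_t^8\le C$.

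**Lemma A.2.** *Let $(V_t)$ be admissible.*

(a) *If $Ef(e_t)=0$, $E|f(e_t)|^2\le C$, and $\zeta_t$ is $\mathcal F_{t-1}$-measurable with $|\zeta_t|\le1$, then*
$$E|\mathbb E_mV_tf(e_t)\zeta_t|^2\le Cn^{-1}(E\,\mathbb E_m\zeta_t^2)^{1/2}.$$

(b) *We have*
$$|\mathbb E_mV_t\{h_v(\tilde e_t)-h_v(e_t)\}|\le n^{-1/2-\epsilon}\,\Xi_nY_n(v),$$
*where $\Xi_n=O_p(1)$ depends on neither $v$ nor the array, and $EY_n(v)^2\le C$.*

**Proof.** (a) Let $V_t^-=U_t+\sum_{r<t}c_{tr}e_r$. The variables $V_t^-f(e_t)\zeta_t$ are martingale differences with variance at most $C(E\zeta_t^4)^{1/2}\le C(E\zeta_t^2)^{1/2}$. The variables $e_rf(e_t)\zeta_t$, indexed by pairs $r>t$, are mutually orthogonal. Their sum with weights $c_{tr}$ therefore has variance at most $C\sum_tE\zeta_t^2$. Jensen's inequality gives (a).

(b) Let $\zeta_t=\Delta_tI(|\Delta_t|\le1)$, so that $|\Delta_t-\zeta_t|\le\Delta_t^2$. By Taylor's formula and (2.6), the quantity in (b) is at most
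$$|\mathbb E_mV_th_v'(e_t)\zeta_t|+|\xi|\,|\mathbb E_mV_th_v'(e_t)|+CQ\max_t|V_t|.$$
Since $Eh_v'(e_t)=0$, part (a) bounds the $L^2$ norms of the two averages by $Cn^{-1/2-\kappa/4}$ and $Cn^{-1/2}$. The $L^2$ norm of $\max_t|V_t|$ is at most $Cn^{1/8}$. Now use (A.1) and $\kappa>5/8$. $\square$

**Lemma A.3.** *Let $B(v)=v^{-2}\{\hat g(v)-g(v)\}$. Then*
$$\|(1+|v|)B\|+|\hat\sigma^2-\sigma^2|+\|P_n\|=O_p(n^{-1/2})$$
*and*
$$\|(\hat P-P_n)I(|v|\le2KT)\|=o_p(n^{-1/2}).$$

**Proof.** The $\tilde e_t$ sum to zero, so $B(v)=\mathbb E_mh_v(\tilde e_t)$ and $\hat\sigma^2-\sigma^2=-2B(0)$. Apply Lemma A.2(b) with $V_t=1$. The difference $B(v)-\mathbb E_mh_v(e_t)$ is $O_p(n^{-1/2-\epsilon})$ at $v=0$ and, by Fubini's theorem, in the norm $\|(1+|v|)\,\cdot\|$. This and (2.6) give the first assertion. The second follows because, on $|v|\le2KT$ and with probability tending to one,
$$\hat P(v)=B(v)-g(v)B(0)+O\big\{v^2|B(0)|(|B(v)|+|B(0)|)\big\}.\qquad\square$$

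**Lemma A.4.**

(a) *With probability tending to one, $|\hat a_j-a_j|\le\min(2b_j,|a_j^*-a_j|)$ for all $1\le j\le J$.*

(b) *We have $|\hat a_j-a_j|\,\|S\|=\mathcal O(n^{-1/2})$ for $j\le J$.*

(c) *If $\liminf_n\|S\|>0$, then $\hat a_j-a_j=L_j+o_p(n^{-1/2})$ for every fixed $j$.*

**Proof.** (a) By (A.1) and the Cauchy–Schwarz inequality, $\max_j|\mathbb E_m\hat\varepsilon_{t+j}\eta_t|=O_p(n^{-\kappa/2})$. The array $\varepsilon_{t+j}-a_je_t$ is admissible. By Assumption 2.2, each coordinate of $D_{t+j}$ has the form
$$n^{-1/K}\times(\text{an admissible array})+d_{t+j,j}e_t,\qquad|d_{t+j,j}|\le Kn^{-1/2-1/K}.\tag{A.2}$$
For $j=0$ the last term is absent. Apply Lemma A.2(a) with $f(x)=x$, and bound the maximum over $j\le n^{2/5}$ by the root sum of squares. Together with Lemma A.3, this gives
$$\max_{j\le n^{2/5}}|\tilde a_j-a_j|=O_p(n^{-3/10}+n^{-\kappa/2})=o_p(n^{-1/4}).$$
For $j>n^{2/5}$ and large $n$, we have $|a_j|\le Kj^{H-3/2}\le b_j$. Thus, with probability tending to one, every $a_j$ lies in its interval. This proves (a).

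(b) Since $\hat h_v(x)=h_v(x)-B(v)(1+ivx)$, any array satisfies
$$\mathbb E_mV_t\hat h_v(\tilde e_t)=\mathbb E_mV_th_v(\tilde e_t)-B(v)(\mathbb E_mV_t+iv\,\mathbb E_mV_t\tilde e_t).\tag{A.3}$$
For admissible arrays, $\mathbb E_mV_t\tilde e_t=\mathcal O(n^{-\kappa/2})$ by Lemma A.2(a) and (A.1). Lemmas A.2 and A.3 then give
$$\|\mathbb E_mV_t\hat h_\cdot(\tilde e_t)-\mathbb E_mV_th_\cdot(e_t)\|\le\mathcal O(n^{-1/2-\epsilon})+\|B\|\,|\mathbb E_mV_t|.\tag{A.4}$$
In particular, $\|\mathbb E_mV_t\hat h_\cdot(\tilde e_t)\|=\mathcal O(n^{-1/2})$.

We also have $|\hat h_v(x)|\le x^2+\hat\sigma^2$ and
$$\mathbb E_m|e_t|\tilde e_t^2\le2\,\mathbb E_m|e_t|^3+2Q\max_t|e_t|=O_p(1).$$
By (A.2), replacing $\hat\varepsilon$ by $\varepsilon$ therefore changes $\hat C_j$ by $\mathcal O(n^{-1/2-1/K})$ in norm.

The array $V_t=\varepsilon_{t+j}-a_j\varepsilon_t$ is admissible, because its coefficient on $e_t$ is zero. Its average is $\mathcal O(n^{H-1})$. Hence (A.4) gives, for a possibly smaller $\epsilon$,
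$$\big\|\hat C_j-a_j\hat C_0-\mathbb E_m(\varepsilon_{t+j}-a_j\varepsilon_t)h_\cdot(e_t)\big\|=\mathcal O(n^{-1/2-\epsilon}).\tag{A.5}$$
By Lemma A.2(a), it follows that $\|\hat C_j-a_j\hat C_0\|=\mathcal O(n^{-1/2})$.

The array $\varepsilon_t-e_t$ is also admissible, so $\hat C_0=\mathbb E_me_t\hat h_\cdot(\tilde e_t)+O_p(n^{-1/2})$ in norm. Use (A.3), (A.1) and the bound $|h_v(\tilde e_t)-h_v(e_t)|\le(|e_t|+\sigma)|\eta_t|+\eta_t^2$ to obtain
$$\|\hat C_0-S\|=O_p(n^{-\kappa/2}).\tag{A.6}$$
The definition of $a_j^*$ gives $|a_j^*-a_j|\,\|\hat C_0\|\le\|\hat C_j-a_j\hat C_0\|$. On the event in (a), therefore,
$$|\hat a_j-a_j|\,\|S\|\le\|\hat C_j-a_j\hat C_0\|+2n^{-1/5}\|\hat C_0-S\|=\mathcal O(n^{-1/2}),$$
because $1/5+\kappa/2>1/2$.

(c) By (A.5), (A.6) and the definition of $a_j^*$, we have $a_j^*-a_j=L_j+o_p(n^{-1/2})$. Since $L_j=O_p(n^{-1/2})$ and $\tilde a_j-a_j=o_p(n^{-1/4})$, we have $\hat a_j=a_j^*$ with probability tending to one. $\square$
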